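\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Factorization of the Fock space of scalar fields\\ coupled to singular mass distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine in which dimensions the Fock space of a scalar field coupled to lower-dimensional masses can be a tensor product of a space for the masses and a space for the field. The mass distribution is an arbitrary uniformly locally finite measure that dominates a positive density and ignores sets of zero capacity. In every space dimension $d\neq2$ the Fock space does not factorize along any nontrivial Borel set. For $d=2$, factorization forces the masses to lie on a set of zero $\frac23$-dimensional Hausdorff measure, and examples built on Julia sets show that $\frac23$ cannot be lowered. For point masses on a string, and for masses on hypersurfaces, the commutant of the field algebra is abelian, which excludes every factorization with the field in one factor. We also give a necessary and sufficient condition for strings whose density may vanish at the masses.
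\end{abstract}

\section{Introduction}

Our goal is to decide when the masses attached to a continuous medium form a quantum subsystem, in the sense that the Fock space can be written as $\Hh_{\rm masses}\otimes\Hh_{\rm field}$. Barbero, Ju\'arez-Aubry, Margalef-Bentabol and Villase\~nor \cite{BJMV} studied this for a uniform string with a point mass at each end. They proved that the indicator function of an end point is not in the one-particle space, which therefore has no splitting $\mathbb C\oplus\mathfrak h_{\rm string}\oplus\mathbb C$ adapted to the masses. They noted that factorizations of a different origin remain possible, and they asked for a characterization of the systems that do factorize.

Several related systems have been considered since. Auxiliary Hilbert spaces for the masses were introduced in \cite{BJMV2}, and more general dynamical boundary conditions on an interval were quantized in \cite{JW}. For flat boundaries in any dimension, with generalized Wentzell conditions, Zahn \cite{Zahn} found that the field can be restricted to the boundary while its momentum cannot. In Minkowski space the obstruction to factorization across the boundary of a regular region is classical: the local algebras are of type III \cite{Araki64}. All these works concern regular interfaces of codimension one. Together they suggest that a field of nonvanishing density can \emph{never} be separated from the objects attached to it.

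We prove this statement for $d\ne2$ and disprove it for $d=2$ (Theorem \ref{main}). No regularity of the objects is assumed, and we only ask that the \emph{displacements} of the two parts act on different factors. In the plane the critical Hausdorff dimension of the masses is $2/3$. For the model of \cite{BJMV} we also close the possibility left open there: if the displacements of the string act on one factor, the other factor is one-dimensional.

The starting point is a Hilbert--Schmidt criterion. It is an application of the Feldman--H\'ajek theorem, closely related to the criteria of Shale \cite{Shale} and Araki \cite{Araki63}, and the new work lies in evaluating it. We show that it forces the Green function with pole at a typical mass point to belong to $H^{1/2}$, with a bound that is summable over frequencies. This is impossible for $d\geq3$ and produces the exponent $2/3$ for $d=2$. In the opposite direction we take equilibrium measures as mass distributions, because their potentials are exact barriers for the coupled problem.

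Section \ref{classical} defines the systems. Section \ref{Fock} contains their quantization, the main theorem and its proof. Section \ref{conclusions} gives the conclusions, and the technical lemmas are proved in the appendix. The results can be read in sections \ref{statement} and \ref{strings} without going through the proofs. We set $\hbar=1$ and write $c,C$ for positive constants that may change from line to line.

\section{Classical description}\label{classical}

\subsection{Lagrangian and field equations}

Let $\Omega$ be $\R^d$ or a bounded connected Lipschitz open subset of $\R^d$, $d\geq1$. Lebesgue measure on $\Omega$ is denoted by $\dd x$ or $|\cdot|$. Each $u\in H^1(\Omega)$ is identified with its quasi-continuous representative on $\overline\Omega$, which is defined outside a set of zero $H^1$-capacity \cite{FOT}. Following the idea of \cite{BJMV}, we describe all the inertia by a single measure $\mu$ on $\overline\Omega$. The Lagrangian is
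\begin{equation}
L(u,\dot u)=\frac12\int\dot u^2\,\dd\mu-\frac12\E(u),\qquad
\E(u)=\int_\Omega|\nabla u|^2\,\dd x+\int\kappa\,u^2\,\dd\mu ,
\end{equation}
where $u\in\V:=H^1(\Omega)\cap L^2_\mu$ and the function $\kappa$ describes the restoring forces. We assume:
\begin{itemize}
\item[(H1)] $\mu$ is a Borel measure with $\sup_x\mu(B(x,1))<\infty$ that vanishes on sets of zero capacity.
\item[(H2)] $\mu\geq c\,\dd x$.
\item[(H3)] $\kappa\ge0$ is a bounded Borel function, and $\E(u)\geq c\|u\|_\mu^2$ on $\V$.
\end{itemize}
The capacity condition makes the displacement of the masses well defined in a configuration of finite energy. It is void for $d=1$. Condition (H2) says that the field has a nonvanishing density, and (H3) is a mass gap.

By (H1) and (H2), $\E$ is a densely defined closed form on the real Hilbert space $H:=L^2_\mu$. Let $A$ be its self-adjoint operator, so that the field equation is $\ddot u+Au=0$. We put
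\[
\omega:=A^{1/2},\qquad R_t:=(A+t^2)^{-1}.
\]
The model of \cite{BJMV} corresponds to $\Omega=(0,1)$ and $\mu=\mu_0\delta_0+\dd x+\mu_1\delta_1$, with $\kappa=\widetilde\omega^2$ in $(0,1)$ and $\kappa(j)=\widetilde\omega_j^2$. Different weights at the end points are used there, but rescaling the two boundary values identifies the two descriptions unitarily.

\subsection{Functional spaces}

Three properties of $A$ will be needed. First, testing with truncations gives the maximum principle: $R_t$ preserves positivity, and $t^2R_tf\leq1$ if $f\leq1$.

Second, let $\iota:H\to L^2(\Omega)$ send a function to its Lebesgue class. It is bounded by (H2), and it maps $\dom\omega=\V$ boundedly into $H^1(\Omega)$. By interpolation,
\begin{equation}\label{embed}
\|\iota u\|_{H^{1/2}(\Omega)}\leq C\|\omega^{1/2}u\|_\mu .
\end{equation}

Third, for every $g\in H$ the spectral theorem gives
\begin{equation}\label{Z}
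\|\omega^{1/2}g\|_\mu^2=\frac2\pi\int_0^\infty Z_g(s)\frac{\dd s}{s^2},\qquad
Z_g(s):=s^2\langle g,AR_sg\rangle_\mu=\min_{u\in\V}\big\{\E(u)+s^2\|u-g\|_\mu^2\big\}.
\end{equation}
The minimum is attained at $u=s^2R_sg$, and the integral is infinite exactly when $g\notin\dom\omega^{1/2}$.

We write $g_s(x,y)$ for the kernel of $(-\Delta+s^2)^{-1}$ on $L^2(\Omega)$ with Neumann conditions, and $g_s\nu(x)=\int g_s(x,y)\,\dd\nu(y)$. Its properties are collected in appendix \ref{appGreen}.

\section{Fock quantization}\label{Fock}

\subsection{Construction of the Fock space}

As in \cite{BJMV}, the one-particle space $\mathfrak h$ is the complexification of $\dom\omega^{1/2}$ with squared norm $2\|\omega^{1/2}\cdot\|_\mu^2$, and $\Hh=\mathcal F(\mathfrak h)$. This space carries the irreducible family of time-zero displacements $\phi(f)$, $f\in H$, and momenta $\pi(g)$, $g\in\dom\omega^{1/2}$, with $[\phi(f),\pi(g)]=i\langle f,g\rangle_\mu$.

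We use the Schr\"odinger representation $\Hh=L^2(\gamma)$ \cite{Simon}. Here $\gamma$ is the joint vacuum distribution on $\R^{\mathbb N}$ of the $\phi(e_j)$, for an orthonormal basis $(e_j)$ of $H$. The $\phi(f)$ are centred Gaussian variables of variance $\frac12\|\omega^{-1/2}f\|_\mu^2$ and generate the maximal abelian algebra $L^\infty(\gamma)$. The operator $e^{i\pi(g)}$ is translation by $g$, made unitary by the square root of the Radon--Nikodym derivative.

Let $\Sigma\subset\overline\Omega$ be a Borel set, $\Sigma^c=\overline\Omega\setminus\Sigma$, $P$ the multiplication by $1_\Sigma$, and $P^\perp=1-P$. We denote by $\M(\Sigma)$ the von Neumann algebra generated by the $e^{i\phi(f)}$ and $e^{i\pi(g)}$ with $f,g\in PH$. The algebra $\M(\Sigma^c)$ is defined in the same way.

We say that \emph{$\Hh$ factorizes along $\Sigma$} if there is a unitary identification $\Hh\cong\Hh_1\otimes\Hh_2$ under which $e^{i\phi(f)}$ acts on the first factor for $f\in PH$ and on the second for $f\in P^\perp H$. Nothing is required of the momenta or the vacuum, and the identification need not come from a splitting of $\mathfrak h$.

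\subsection{Factorization of the Fock space}\label{statement}

\begin{theorem}\label{main}
Assume (H1)--(H3), and let $\Sigma$ be a Borel set with $\mu(\Sigma)>0$ and $\mu(\Sigma^c)>0$.
\begin{itemize}
\item[(a)] If $d\neq2$, then $\Hh$ does not factorize along $\Sigma$.
\item[(b)] If $d=2$ and $\Hh$ factorizes along $\Sigma$, then $\Sigma$ or $\Sigma^c$ coincides, up to a $\mu$-null set, with a set of zero $\frac23$-dimensional Hausdorff measure.
\item[(c)] Let $d=2$ and $0<\delta<\frac23$. Every $\Omega$ contains a compact set $\Sigma$ of zero area, carrying a probability measure $\sigma$ with $\sigma(B(x,r))\leq Cr^\delta$ for all $x,r$, such that for $\mu=\dd x+\sigma$ and $\kappa=1$ the space $\Hh$ factorizes along $\Sigma$.
\item[(d)] In any dimension, suppose that $|\Sigma|=0$ and that $\mu|_\Sigma$ vanishes on sets of zero $(d-1)$-dimensional Hausdorff measure. If $\Hh\cong\Hh_1\otimes\Hh_2$ and all the $e^{i\phi(f)}$, $f\in P^\perp H$, act on $\Hh_2$, then $\dim\Hh_1=1$. Moreover, the commutant $\M(\Sigma^c)'$ is the abelian algebra generated by the $e^{i\phi(f)}$, $f\in PH$.
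\end{itemize}
\end{theorem}

Every set carrying the measure in (c) has dimension at least $\delta$, so the exponent in (b) is optimal. For $d=1$ the hypothesis of (d) is just $|\Sigma|=0$. In the model of \cite{BJMV}, the only observables that commute with the string are therefore the functions of the positions of the two masses.

The proof rests on one quantity. Let $\Pi_n$ be the spectral projection of $\omega$ on $[0,n]$ and set
\begin{equation}\label{defI}
\I:=\frac12\sup_n\big\|\Pi_n\big(\omega^{1/2}P\omega^{-1/2}-\omega^{-1/2}P\omega^{1/2}\big)\Pi_n\big\|_{\HS}^2\in[0,\infty].
\end{equation}
If there is an orthonormal basis of normal modes $Y_j$ with frequencies $\omega_j$, this reads
\[
\I=\frac12\sum_{j,k}\frac{(\omega_j-\omega_k)^2}{\omega_j\omega_k}\Big(\int_\Sigma Y_jY_k\,\dd\mu\Big)^2 .
\]
The next two statements hold for any self-adjoint $\omega\geq c>0$ and any orthogonal projection $P$ on a separable $H$. The lemma is proved in appendix \ref{appHS}.

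\begin{lemma}\label{HS}
\begin{itemize}
\item[(i)] $\I<\infty$ if and only if $P$ preserves $\dom\omega^{1/2}$ and the bounded operator $Q=\omega^{1/2}P\omega^{-1/2}$ is such that $Q-Q^*$ is Hilbert--Schmidt.
\item[(ii)] If $\I<\infty$, then $\sum_{t\in\mathcal T}t^3\|\omega^{1/2}[P,R_t]\|_\HS^2<\infty$, where $\mathcal T=\{1,2,4,8,\dots\}$.
\item[(iii)] If $PR_tP^\perp$ is Hilbert--Schmidt for all $t>0$, then
\[
\I=\frac4{\pi^2}\int_0^\infty\!\!\int_0^\infty s^2\,\langle PR_sP^\perp,PR_tP^\perp\rangle_\HS\,\dd s\,\dd t .
\]
\end{itemize}
\end{lemma}

\begin{proposition}\label{criterion}
$\Hh$ factorizes along $\Sigma$ if and only if $\I<\infty$. In that case the factorization can be chosen so that $\M(\Sigma)=B(\Hh_1)\otimes1$ and $\M(\Sigma^c)=1\otimes B(\Hh_2)$.
\end{proposition}

\begin{proof}
Take $(e_j)$ to be the union of bases of $PH$ and $P^\perp H$, and let $\gamma_1,\gamma_2$ be the corresponding marginals of $\gamma$. We first show that
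\begin{equation}\label{equiv}
\gamma\sim\gamma_1\otimes\gamma_2\quad\Longleftrightarrow\quad\I<\infty,
\end{equation}
where $\sim$ means having the same null sets. By the Feldman--H\'ajek theorem \cite{Bogachev}, two centred Gaussian measures are equivalent exactly when one covariance form is represented, relative to the other, by a bounded invertible operator that differs from $1$ by a Hilbert--Schmidt operator.

Let $S=\omega^{-1/2}(2P-1)\omega^{1/2}$ on $\dom\omega^{1/2}$, so that $S^2=1$. With $h=\omega^{-1/2}f$, the variances of $\phi(f)$ under $\gamma$ and $\gamma_1\otimes\gamma_2$ are $\frac12\|h\|^2$ and $\frac14(\|h\|^2+\|Sh\|^2)$. Equivalence thus means that $S$ is bounded and $S^*S-1$ is Hilbert--Schmidt. Now $S$ is bounded exactly when $P$ preserves $\dom\omega^{1/2}$, and then $S^*=2Q-1$ and $S^*S-1=2(Q-Q^*)S$. Lemma \ref{HS}(i) gives \eqref{equiv}.

Suppose that $\Hh$ factorizes. The joint spectral measure of the $\phi(e_j)$ is then a product $E_1\otimes E_2$, and its null sets are those of $\gamma$. Put $m_i=\sum_k2^{-k}\langle\xi^i_k,E_i(\cdot)\xi^i_k\rangle$, with $(\xi^i_k)$ an orthonormal basis of $\Hh_i$. Evaluation on the product basis shows that $E_1\otimes E_2$ has the same null sets as $m_1\otimes m_2$. Hence $\gamma\sim m_1\otimes m_2$. Taking marginals gives $\gamma_i\sim m_i$, so $\gamma\sim\gamma_1\otimes\gamma_2$.

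Conversely, if $\gamma\sim\gamma_1\otimes\gamma_2$, multiplication by $(\dd\gamma/\dd(\gamma_1\otimes\gamma_2))^{1/2}$ is a unitary map onto $L^2(\gamma_1)\otimes L^2(\gamma_2)$. It leaves the $\phi(f)$ unchanged and, by the chain rule, turns $e^{i\pi(g)}$ into the unitary translation for the product measure. Thus $\M(\Sigma)$ acts on the first factor and $\M(\Sigma^c)$ on the second. Since $P$ preserves $\dom\omega^{1/2}$, these two algebras generate $B(\Hh)$, so each is the full algebra of its factor.
\end{proof}

\begin{lemma}\label{null}
If $\Hh$ factorizes along $\Sigma$, then $|\Sigma|=0$ or $|\Sigma^c|=0$.
\end{lemma}

\begin{proof}
For $\chi\in C_c^\infty(\Omega)$, Lemma \ref{HS}(i) gives $1_\Sigma\chi\in\dom\omega^{1/2}$. By \eqref{embed}, $1_\Sigma\in H^{1/2}_{\rm loc}(\Omega)$. An integer-valued function in $H^{1/2}_{\rm loc}$ of a connected open set is constant almost everywhere \cite{Brezis}.
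\end{proof}

Exchanging $\Sigma$ and $\Sigma^c$ if necessary, we may assume in (a) and (b) that $|\Sigma|=0$. We write $\sigma:=\mu|_\Sigma$. We shall use the following density theorem \cite[Theorem 6.9]{Mattila}:
\begin{equation}\label{density}
\Big\{x:\limsup_{r\to0}r^{-\delta}\nu(B(x,r))=\infty\Big\}\ \text{ has zero $\delta$-dimensional Hausdorff measure}
\end{equation}
for every Radon measure $\nu$.

\subsection{Masses of codimension at most one}

\begin{proof}[Proof of Theorem \ref{main}(d), and of (a) for $d=1$]
We claim that
\begin{equation}\label{nomomenta}
PH\cap\dom\omega^{1/2}=\{0\}.
\end{equation}
By \eqref{density} and the hypothesis on $\sigma$, the sets
\[
F_K=\{x\in\Sigma:\ \sigma(B(x,r))\leq Kr^{d-1}\text{ for all }r\leq1\},\qquad K\in\mathbb N,
\]
cover $\Sigma$ up to a $\sigma$-null set. Given $0\neq g\in PH$, choose $F=F_K$ with $\int_Fg^2\dd\sigma>0$, and let $s\geq1$. By Lemma \ref{Green}(ii), $g_s\sigma\leq C/s$ on $F$. For $h\geq0$ bounded and vanishing outside a bounded subset of $F$, the inequality $2h(x)h(y)\leq h(x)^2+h(y)^2$ shows that the measure $h\sigma$ has energy at most $(C/s)\int h^2\dd\sigma$. By \eqref{energy} and duality,
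\[
s\int_Fu^2\,\dd\sigma\leq C\int_\Omega\big(|\nabla u|^2+s^2u^2\big)\dd x .
\]
Since $g=0$ Lebesgue almost everywhere, (H2) gives, for every $u\in\V$,
\[
\E(u)+s^2\|u-g\|_\mu^2\geq cs\int_F\big(u^2+(u-g)^2\big)\dd\sigma\geq\frac{cs}2\int_Fg^2\,\dd\sigma .
\]
The integral in \eqref{Z} therefore diverges, which proves \eqref{nomomenta}.

If $h$ is orthogonal to $\omega^{-1/2}P^\perp H$, then $\omega^{-1/2}h$ belongs to the left side of \eqref{nomomenta}. So $\omega^{-1/2}P^\perp H$ is dense in $H$, and the $\phi(f)$ with $f\in P^\perp H$ are dense in $L^2(\gamma)$-norm among all the displacements. Their exponentials thus generate $L^\infty(\gamma)$. If they act on $\Hh_2$, then $B(\Hh_1)\otimes1\subset L^\infty(\gamma)'=L^\infty(\gamma)$ is abelian, and $\dim\Hh_1=1$.

To find the commutant we use Araki's duality theorem \cite{Araki63}. Write $\phi(f)=\phi_0(\omega^{-1/2}f)$ and $\pi(g)=\pi_0(\omega^{1/2}g)$. The theorem says that the algebra generated by $e^{i\phi_0(K_1)}$ and $e^{i\pi_0(K_2)}$, for subspaces $K_1,K_2\subset H$, has commutant generated by $e^{i\phi_0(K_2^\perp)}$ and $e^{i\pi_0(K_1^\perp)}$. For $\M(\Sigma^c)$ we have $K_1=\omega^{-1/2}P^\perp H$ and $K_2=(\omega^{-1/2}PH)^\perp$. Hence $K_1^\perp=0$ and $K_2^\perp=\overline{\omega^{-1/2}PH}$, which completes (d).

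For $d=1$, Lemma \ref{null} reduces (a) to the situation of (d). But $\dim\Hh_1=1$ is incompatible with factorization along $\Sigma$, because $\phi(f)$ is not a constant for $0\ne f\in PH$.
\end{proof}

\subsection{Masses of arbitrary codimension}

The argument above does not extend to thinner sets: in the examples of (c) the momenta of the masses do exist. We need the full strength of the condition $\I<\infty$. Below, $\Lambda$ is the constant of Lemma \ref{Green}(i).

\begin{lemma}\label{kernel}
Let $d\geq2$, $q=2d/(d-1)$, $|\Sigma|=0$ and $\I<\infty$. For $\sigma$-almost every $x$ there are functions $k_t(x,\cdot)\in L^q(\Omega)$, $t\in\mathcal T$, such that
\begin{equation}\label{upper}
\sum_{t\in\mathcal T}t^3\|k_t(x,\cdot)\|_{L^q(\Omega)}^2<\infty
\end{equation}
and, for all $t\in\mathcal T$ and all integers $s\geq2$,
\begin{equation}\label{lower}
(t^2+\|\kappa\|_\infty)\,g_s\mu(x)\leq\tfrac14\quad\Longrightarrow\quad
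\|k_t(x,\cdot)\|_{L^q(\Omega\cap B(x,2\Lambda/s))}\geq c\,s^{(d-3)/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $P^\perp R_tP=-[P,R_t]P$, and $\iota P^\perp=\iota$ because $|\Sigma|=0$. By \eqref{embed}, the map $\iota R_t:L^2_\sigma\to H^{1/2}(\Omega)$ has Hilbert--Schmidt norm at most $C\|\omega^{1/2}[P,R_t]\|_\HS$. It is therefore of the form $h\mapsto\int h(x)k_t(x,\cdot)\,\dd\sigma(x)$, where $k_t\in L^2(\sigma;H^{1/2}(\Omega))$ has the same norm. Lemma \ref{HS}(ii) and the embedding $H^{1/2}(\Omega)\subset L^q(\Omega)$ give \eqref{upper}.

Let $B$ be a ball, $f=s^21_{B\cap\Omega}$ and $u=R_t\iota^*f$. By the symmetry of $R_t$,
\[
u(x)=\int_\Omega k_t(x,y)f(y)\,\dd y\qquad\text{for $\sigma$-almost every }x.
\]
Let $v\in\V$ be the solution of
\[
\E(v,w)+t^2\langle v,w\rangle_\mu+s^2\int_\Omega vw\,\dd y=\int_\Omega fw\,\dd y\qquad\text{for all }w\in\V .
\]
The function $u$ solves the same equation without the third term. Testing with $v^-$, $(v-u)^+$ and $(v-g_sf)^+$, which all belong to $\V$, gives $0\leq v\leq u$ and $v\leq g_sf\leq1$. The difference $g_sf-v\in H^1(\Omega)$ solves the Neumann problem for $-\Delta+s^2$ with source $(t^2+\kappa)v\mu$, so it is the potential of this measure (appendix \ref{appGreen}). Consequently, for $\sigma$-almost every $x$,
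\begin{equation}\label{Born}
s^2\int_{B\cap\Omega}k_t(x,y)\,\dd y\geq g_sf(x)-(t^2+\|\kappa\|_\infty)\,g_s\mu(x).
\end{equation}
After discarding one null set, this holds for all $t\in\mathcal T$, all integers $s\ge2$ and all balls with rational centre and radius. Given $x$ and $s$, choose such a ball with $B(x,\Lambda/s)\subset B\subset B(x,2\Lambda/s)$. Then $g_sf(x)\geq\frac12$ by Lemma \ref{Green}(i), so the right side of \eqref{Born} is at least $\frac14$ under the hypothesis of \eqref{lower}. By H\"older's inequality the left side is at most $Cs^{2-(d+1)/2}\|k_t(x,\cdot)\|_{L^q(B\cap\Omega)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) for $d\geq3$]
Suppose that $\Hh$ factorizes, and take $t=1$. By Lemma \ref{Green}(iii), $g_s\mu(x)\to0$ for $\sigma$-almost every $x$. Then \eqref{lower} bounds the $L^q$ norm of $k_1(x,\cdot)$ on $B(x,2\Lambda/s)$ from below by $c$ for all large $s$. This norm tends to zero, since $k_1(x,\cdot)\in L^q(\Omega)$. As $\sigma\neq0$, we have a contradiction.
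\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $x$ be a point where Lemma \ref{kernel} holds, and suppose that $\limsup_{r\to0}r^{-2/3}\mu(B(x,r))<\infty$. By Lemma \ref{Green}(ii), $g_s\mu(x)\leq C_xs^{-2/3}$. Choose an integer $K\geq2$ with $(1+\|\kappa\|_\infty)C_xK^{-2/3}\leq\frac14$. Then \eqref{lower} applies with $s=Kt^3$ and gives
\[
t^3\|k_t(x,\cdot)\|_{L^4(\Omega)}^2\geq c/K\qquad\text{for all }t\in\mathcal T,
\]
which contradicts \eqref{upper}. So the upper limit is infinite for $\sigma$-almost every $x$, and \eqref{density} concludes the proof.
\end{proof}

\subsection{Planar systems that factorize}

For a compact set $\Sigma\subset\R^2$ put $\rho(y)=\operatorname{dist}(y,\Sigma)$, and let $\ell(r)=\log(2+1/r)$. The following sets are constructed in appendix \ref{appJulia}.

\begin{lemma}\label{Julia}
Let $0<\delta<\frac23$ and let $D$ be a closed disc. There are a compact set $\Sigma\subset\operatorname{int}D$ of zero area and a continuous subharmonic function $G\geq0$ on $\R^2$ with the following properties. The function $G$ vanishes exactly on $\Sigma$, is harmonic off $\Sigma$ and tends to infinity at infinity. The measure $\sigma=\Delta G/2\pi$ is a probability measure with $\sigma(B(x,r))\leq Cr^\delta$. Finally,
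\begin{equation}\label{integral}
\int_{D\setminus\Sigma}\frac{\ell(\rho(y))^2}{\rho(y)\sqrt{G(y)}}\,\dd y<\infty .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Apply the lemma with $D\subset\Omega$. The growth bound shows that $\sigma$ has finite energy, so $\mu=\dd x+\sigma$ and $\kappa=1$ satisfy (H1)--(H3). Here $P^\perp H=L^2(\Omega)$. For $0\le f\in L^2(\Omega)$ the maximum principle gives $0\leq R_tf\leq g_{\sqrt{1+t^2}}f$. By Lemma \ref{Green}(iv), $PR_tP^\perp$ thus has a kernel satisfying
\begin{equation}\label{crude}
0\leq k_t(x,y)\leq C\,\ell(|x-y|)\,e^{-c(1+t)|x-y|},\qquad x\in\Sigma,\ y\in\Omega .
\end{equation}
In particular it is Hilbert--Schmidt, and Lemma \ref{HS}(iii) becomes
\begin{equation}\label{GJ}
\I=\frac4{\pi^2}\int_\Omega\int_\Sigma\Big(\int_0^\infty k_t(x,y)\,\dd t\Big)\Big(\int_0^\infty s^2k_s(x,y)\,\dd s\Big)\dd\sigma(x)\,\dd y .
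\end{equation}
By \eqref{crude} the region $y\notin D$ gives a finite contribution. We estimate the two factors for $y\in D\setminus\Sigma$.

\smallskip
\noindent\emph{i) The first factor.} Let $c_0>0$ be the minimum of $G$ outside $\operatorname{int}D$, and set
\[
\beta=\min(G,c_0)+2\pi/t^2 .
\]
This function is constant outside $D$, and $\nabla\beta\in L^2$ because continuous subharmonic functions are locally in $H^1$. Since $(G-c_0)^+$ is subharmonic, $\Delta\beta\leq2\pi\sigma$. Also $\beta=2\pi/t^2$ on $\Sigma$. Therefore, for $0\leq w\in\V$ (first for smooth $w$, then by density),
\begin{equation}\label{barrier}
\int_\Omega\nabla\beta\cdot\nabla w\,\dd y+(1+t^2)\int\beta w\,\dd\mu\geq-2\pi\int w\,\dd\sigma+t^2\int\beta w\,\dd\sigma=0 .
\end{equation}

Fix $y_0\in D\setminus\Sigma$ and put $\rho_0=\rho(y_0)$. Let $0\le f\in L^2(\Omega)$ have integral one and support in $B(y_0,\rho_0/4)$, and let $u=R_tf$. On the annulus $\rho_0/3\leq|y-y_0|\leq2\rho_0/3$ we have $u\leq C\ell(\rho_0)$ by Lemma \ref{Green}(iv), and $\beta\geq cG(y_0)$ by Harnack's inequality. Hence $u\leq K\beta$ there, with $K=C\ell(\rho_0)/G(y_0)$.

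Define $w=(u-K\beta)^+$ outside $B(y_0,\rho_0/2)$ and $w=0$ inside. Then $w\in\V$, since it vanishes on the annulus and $0\le w\le u$. Testing the equation for $u$ with $w$ and subtracting $K$ times \eqref{barrier} gives
\[
\E(w)+t^2\|w\|_\mu^2\leq\int_\Omega fw\,\dd y=0 .
\]
So $w=0$, and $u\leq2\pi K/t^2$ on $\Sigma$. As $f$ is arbitrary, $k_t(x,y)\leq2\pi K/t^2$ for almost all $x\in\Sigma$ and $y\in B(y_0,\rho_0/4)$. Countably many such balls cover $D\setminus\Sigma$, and on each of them $\rho$ and $G$ are comparable to their values at the centre. Together with \eqref{crude}, this yields
\begin{equation}\label{first}
\int_0^\infty k_t(x,y)\,\dd t\leq C\ell(\rho(y))\int_0^\infty\min\Big\{1,\frac1{t^2G(y)}\Big\}\dd t=\frac{2C\,\ell(\rho(y))}{\sqrt{G(y)}} .
\end{equation}

\smallskip
\noindent\emph{ii) The second factor.} The integral $\int_\Sigma s^2k_s(x,y)\,\dd\sigma(x)=s^2R_s1_\Sigma(y)$ is at most $1$ by the maximum principle, and at most $Cs^2\ell(\rho)e^{-cs\rho}$ by \eqref{crude}. Use the first bound for $s\leq C_1\ell(\rho)/\rho$ and the second for larger $s$. If $C_1$ is large, the second range contributes a bounded amount, because $e^{-\ell(\rho)}\le\min(\rho,\frac12)$. Thus
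\begin{equation}\label{second}
\int_\Sigma\int_0^\infty s^2k_s(x,y)\,\dd s\,\dd\sigma(x)\leq C\,\frac{\ell(\rho(y))}{\rho(y)} .
\end{equation}

Inserting \eqref{first} and \eqref{second} into \eqref{GJ} and using \eqref{integral}, we obtain $\I<\infty$. Proposition \ref{criterion} gives the factorization.
\end{proof}

\subsection{Strings with a vanishing density}\label{strings}

Hypothesis (H2) cannot be dropped. For a string with masses at its ends we can say exactly how far it can be relaxed. Let $\Omega=(0,1)$ and $\mu=\mu_0\delta_0+m+\mu_1\delta_1$, where $\mu_0,\mu_1>0$ and $m$ is any finite measure on $(0,1)$ that gives positive mass to each open subinterval. Assume (H3). The form $\E$ is still closed on $H^1(0,1)$, and \eqref{Z} and Proposition \ref{criterion} still apply. Put $M_j(r)=m(\{x:0<|x-j|<r\})$.

\begin{proposition}\label{Krein}
The Fock space factorizes along $\{0,1\}$ if and only if
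\[
\int_0^1\frac{\sqrt{M_j(r)}}{r^{3/2}}\,\dd r<\infty\qquad\text{for }j=0\text{ and }j=1 .
\]
\end{proposition}

\begin{proof}
Since $P$ has finite rank and $P\V=PH$, Lemma \ref{HS}(i) shows that $\I<\infty$ exactly when $1_{\{0\}}$ and $1_{\{1\}}$ lie in $\dom\omega^{1/2}$. Consider $g=1_{\{0\}}$ and $M=M_0$; the other end is identical. We claim that, for $s\geq1$,
\[
Z_g(s)\asymp z(s):=\inf_{0<r\leq1}\big\{r^{-1}+s^2M(r)\big\}.
\]
The upper bound follows by taking $u=(1-x/r)^+$ in \eqref{Z}. For the lower bound, if $u(0)\leq\frac12$, or if $u>\frac14$ everywhere, the functional in \eqref{Z} is at least $cs^2\geq c'z(s)$. Otherwise let $r$ be the first point where $u=\frac14$. The functional is then at least $\frac1{16}(r^{-1}+s^2M(r))$.

Let $r_s=\sup\{r\leq1:s^2rM(r)\leq1\}$, the scale familiar from the spectral theory of strings \cite{KK}. As $M$ is increasing and left-continuous, $1/r_s\leq z(s)\leq2/r_s$. Writing $1/r_s=1+\int_{r_s}^1r^{-2}\dd r$ and exchanging the integrals,
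\[
\int_1^\infty\frac{\dd s}{s^2r_s}=1+\int_0^1\min\big\{1,\sqrt{rM(r)}\big\}\frac{\dd r}{r^2}.
\]
The result follows from \eqref{Z}.
\end{proof}

\section{Conclusions}\label{conclusions}

The lack of factorization found in \cite{BJMV} holds for every admissible mass distribution and every nontrivial cut, provided that $d\neq2$ and the field has a nonvanishing density. The plane is a true exception, with critical dimension $2/3$. For a string the obstruction is only logarithmic: by Proposition \ref{Krein}, a density that vanishes like any positive power at the ends already separates the masses. All these statements involve only time-zero operators, so they remain valid for any interacting Hamiltonian defined on the same Fock space.

Two questions are not settled here. For planar masses of dimension at most $2/3$, the condition $\I<\infty$ is necessary and sufficient, but we have no purely geometric reformulation of it. Also, our masses have no elasticity of their own. The proof of Theorem \ref{main}(d) uses only lower bounds on $\E$, so it is unchanged when a nonnegative term such as the tangential energy of \cite{Zahn} is added. We make no claim about such terms in higher codimension.

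\appendix
\section{Green functions, commutators and Julia sets}

\subsection{The Neumann Green function}\label{appGreen}

The Neumann heat kernel $p_\tau$ of $\Omega$ is continuous on $\overline\Omega\times\overline\Omega$ and satisfies \cite{Davies,GSC}
\begin{equation}\label{gauss}
\int_\Omega p_\tau(x,y)\,\dd y=1,\qquad 0\le p_\tau(x,y)\leq C(1+\tau^{-d/2})e^{-c|x-y|^2/\tau}.
\end{equation}
We have $g_s=\int_0^\infty e^{-s^2\tau}p_\tau\,\dd\tau$. We use the following standard facts \cite[Chapters 2 and 4]{FOT}. A positive Radon measure $\nu$ defines a bounded functional on $H^1(\Omega)$ exactly when its energy $\int g_s\nu\,\dd\nu$ is finite. In that case $g_s\nu$ is the quasi-continuous representative of the weak Neumann solution of $(-\Delta+s^2)w=\nu$, and
\begin{equation}\label{energy}
\Big(\int|u|\,\dd\nu\Big)^2\leq\int g_s\nu\,\dd\nu\ \int_\Omega\big(|\nabla u|^2+s^2u^2\big)\dd x,\qquad u\in H^1(\Omega).
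\end{equation}

\begin{lemma}\label{Green}
\begin{itemize}
\item[(i)] There is $\Lambda$ such that $s^2\int_{\Omega\cap B(x,\Lambda/s)}g_s(x,y)\,\dd y\geq\frac12$ for all $x\in\overline\Omega$ and $s\geq2$.
\item[(ii)] Let $\nu\leq\mu$ and $d-2<\delta\leq d$. If $\nu(B(x,r))\leq Kr^\delta$ for all $r\leq1$, then $g_s\nu(x)\leq C_Ks^{d-2-\delta}$ for $s\geq1$.
\item[(iii)] If $d\geq3$, then $g_s\mu(x)\to0$ as $s\to\infty$, for $\mu$-almost every $x$.
\item[(iv)] If $d=2$, then $g_{\sqrt{1+t^2}}(x,y)\leq C\ell(r)e^{-c(1+t)r}$, where $r=|x-y|$ and $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $s^2g_s(x,\cdot)$ has integral one, and the times $\tau>2/s^2$ contribute $e^{-2}<\frac14$. For $\tau\leq2/s^2$, the integral of $p_\tau(x,\cdot)$ outside $B(x,\Lambda/s)$ is at most $Ce^{-c\Lambda^2}$, which is below $\frac14$ for large $\Lambda$.

(ii) By \eqref{gauss} and (H1), $\int p_\tau(x,y)\,\dd\nu(y)$ is at most $C_K\tau^{(\delta-d)/2}$ for $\tau\leq1$, and at most $C\tau^{d/2}$ for $\tau\geq1$. Integrate against $e^{-s^2\tau}$.

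(iii) By \eqref{gauss}, $g_1(x,y)\leq C|x-y|^{2-d}e^{-c|x-y|}$. The Newtonian potential of a finite measure is finite outside a set of zero capacity \cite{Landkof}. With (H1), this gives $g_1\mu<\infty$ $\mu$-almost everywhere. Now apply dominated convergence to the integral over $\tau$.

(iv) Use $(1+t^2)\tau+cr^2/\tau\geq\tau/2+cr^2/(2\tau)+c'(1+t)r$ in \eqref{gauss}, and note that $\int_0^\infty(1+\tau^{-1})e^{-\tau/2-cr^2/(2\tau)}\dd\tau\leq C\ell(r)$.
\end{proof}

\subsection{Proof of Lemma \ref{HS}}\label{appHS}

On $\Pi_nH$ the operator $\omega$ is bounded and invertible. Let $P_n=\Pi_nP\Pi_n$ and $C_n=[\omega,P_n]$. The operator in \eqref{defI} is $T_n=\omega^{-1/2}C_n\omega^{-1/2}$, and
\begin{align}
\Pi_n[P,R_t]\Pi_n&=R_t(\omega C_n+C_n\omega)R_t,\label{id1}\\
C_n&=\omega^{1/2}[\omega^{1/2},P_n]+[\omega^{1/2},P_n]\,\omega^{1/2}.\label{id2}
\end{align}
For bounded $B\geq c>0$, the map $X\mapsto BX+XB$ on bounded operators has the inverse $X\mapsto\int_0^\infty e^{-\tau B}Xe^{-\tau B}\dd\tau$, which preserves the Hilbert--Schmidt class. So $C_n$ is Hilbert--Schmidt if $\I<\infty$, and also, by \eqref{id1}, under the hypothesis of (iii). In the first case $[\omega^{1/2},P_n]$ is Hilbert--Schmidt as well, by \eqref{id2}.

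Left and right multiplication by $\omega$ are commuting self-adjoint operators on the Hilbert--Schmidt class of $\Pi_nH$. Let $\nu_n(\dd a,\dd b)$ be their joint spectral measure in the vector $C_n$. Then $\nu_n$ is the restriction of $\nu_{n+1}$ to $[0,n]^2$, and
\[
\|T_n\|_\HS^2=\int\frac{\dd\nu_n}{ab}\ \nearrow\ 2\I .
\]

(i) If $\I<\infty$, then \eqref{id2} gives
\[
\|\omega^{1/2}P_n\omega^{-1/2}-P_n\|_\HS^2=\int\frac{\dd\nu_n}{b(\sqrt a+\sqrt b)^2}\leq2\I .
\]
Hence $\|\omega^{1/2}P_n\omega^{-1/2}\|\leq1+\sqrt{2\I}$. Letting $n\to\infty$ and using that $\omega^{1/2}$ is closed, we see that $P$ preserves $\dom\omega^{1/2}$ and that $Q$ is bounded. Whenever $Q$ is bounded we have $T_n=\Pi_n(Q-Q^*)\Pi_n$, so $2\I=\|Q-Q^*\|_\HS^2$. This proves both implications.

For the other two parts put $e_t=(a^2+t^2)^{-1}(b^2+t^2)^{-1}$. By \eqref{id1}, $\Pi_n[P,R_t]\Pi_n$ is obtained from $C_n$ by the multiplier $(a+b)e_t$. Elementary integration gives
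\[
\int_0^\infty e_t\,\dd t=\frac{\pi}{2ab(a+b)},\qquad
\int_0^\infty t^2e_t\,\dd t=\frac{\pi}{2(a+b)},\qquad
\int_0^\infty t^2e_t^2\,\dd t=\frac{\pi}{4ab(a+b)^3}.
\]

(ii) As $e_t$ decreases in $t$, we have $\sum_{t\in\mathcal T}t^3e_t^2\leq\frac{24}7\int_0^\infty t^2e_t^2\,\dd t$. Therefore
\[
\sum_{t\in\mathcal T}t^3\|\omega^{1/2}\Pi_n[P,R_t]\Pi_n\|_\HS^2\leq C\int\frac{\dd\nu_n}{b(a+b)}\leq2C\I ,
\]
and we let $n\to\infty$.

(iii) The scalar product of $\Pi_n[P,R_s]\Pi_n$ and $\Pi_n[P,R_t]\Pi_n$ equals $\int(a+b)^2e_se_t\,\dd\nu_n$. It increases with $n$ to $\langle[P,R_s],[P,R_t]\rangle_\HS=2\langle PR_sP^\perp,PR_tP^\perp\rangle_\HS$. Its integral against $s^2\dd s\,\dd t$ is $\frac{\pi^2}4\int\dd\nu_n/(ab)$, which increases to $\frac{\pi^2}2\I$. Monotone convergence gives the formula. \qed

\subsection{Proof of Lemma \ref{Julia}}\label{appJulia}

After a similarity we may assume that $D=\{z\in\mathbb C:|z|\leq2\}$. For an integer $N\geq2$ and a number $\alpha\geq4$ let
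\[
F(z)=\alpha(z^N-1),\qquad D_n=F^{-n}(D),\qquad\lambda_\pm=N(\alpha\pm2),
\]
where powers of $F$ denote iterates. On $D_1$ we have $|z^N-1|\leq2/\alpha$. Hence $D_1\subset\operatorname{int}D$, and $\lambda_-\leq|F'|\leq\lambda_+$ on $D_1$. Points outside $D$ escape to infinity, so $\Sigma=\bigcap_nD_n$ is the filled Julia set of $F$.

Let $G=\lim_nN^{-n}\log^+|F^n|$ be its Green function. It is classical \cite{Brolin,Ransford} that $G$ is continuous and subharmonic, vanishes exactly on $\Sigma$, is harmonic elsewhere and grows like $\log|z|$. Moreover $G\circ F=NG$, and $\sigma=\Delta G/2\pi$ is a probability measure on $\Sigma$. We claim that
\begin{equation}\label{levels}
|D_n|\leq4\pi(N\lambda_-^{-2})^n,\qquad\text{and}\qquad G\asymp N^{-n},\quad\rho\geq c\lambda_+^{-n}\quad\text{on }D_n\setminus D_{n+1}.
\end{equation}
The first bound follows from $\int_{D_{n+1}}|F'|^2=N|D_n|$. The second holds because $F^n$ maps $D_n\setminus D_{n+1}$ into $D\setminus D_1$, whose closure is compact and disjoint from $\Sigma$. For the third, join $x\in\Sigma$ to $z\notin D_{n+1}$ by a segment, and let $z'$ be its first point on $\partial D_{n+1}$. On $[x,z']$ we have $|(F^{n+1})'|\leq\lambda_+^{n+1}$, while $F^{n+1}(x)\in D_1$ and $F^{n+1}(z')\in\partial D$. So $|z-x|\geq\lambda_+^{-n-1}\operatorname{dist}(D_1,\partial D)$.

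By \eqref{levels}, $|\Sigma|=0$ and $G\leq C\rho^{\delta_1}$ on $D$, where $\delta_1=\log N/\log\lambda_+$. For $x\in\Sigma$ and small $r$, Jensen's formula gives
\[
\sigma(B(x,r))\log2\leq\int_0^{2r}\sigma(B(x,u))\frac{\dd u}u=\frac1{2\pi}\int_0^{2\pi}G(x+2re^{i\vartheta})\,\dd\vartheta\leq Cr^{\delta_1}.
\]
This bound extends to all $x$ and $r$, and to all exponents in $(0,\delta_1]$, because $\sigma$ is a probability measure on $\Sigma$. Also by \eqref{levels}, the integral \eqref{integral} is at most
\[
C\sum_{n\geq0}(n+1)^2\big(N^{3/2}\lambda_+\lambda_-^{-2}\big)^n .
\]
Choose $\theta$ with $\frac12<\theta<\frac1\delta-1$, which is possible because $\delta<\frac23$, and take $\alpha=N^\theta$. As $N\to\infty$,
\[
N^{3/2}\lambda_+\lambda_-^{-2}\sim N^{1/2-\theta}\to0,\qquad\delta_1\to\frac1{1+\theta}>\delta .
\]
Any sufficiently large $N$ therefore has all the required properties. \qed

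\medskip
The series also converges for $N=2$ and $\alpha=6$. The Julia set of $6(z^2-1)$, with its equilibrium measure, is thus an explicit mass distribution for which the Fock space factorizes.

\end{document}
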